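# Optimal read–write trees for exact real arithmetic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berger proved that every uniformly continuous function $f:[-1,1]^n\to[-1,1]$ is computed by a tree that reads and writes signed digits. He noted that his general construction is wasteful, because it reads every input whenever it needs one. We show that every such $f$ has a single tree that, at every output precision, reads at most 4 times as many digits in the worst case as the best tree for that precision. No smaller constant works in all dimensions, even for $C^m$ functions with any fixed finite $m$. For $C^\infty$ functions the loss drops to an additive constant: the optimal cost of $k$ output digits is $rk+O(1)$, where $r$ is the largest number of partial derivatives that are nonzero at one point. In fact $r$ derivatives suffice for this formula, and fewer than $(r+1)/2$ do not.

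## 1. Introduction

Let $I=[-1,1]$. A word $w=d_1\dots d_k$ over $\{-1,0,1\}$ denotes the closed interval $I_w$ with centre $\sum d_i2^{-i}$ and length $2^{1-k}$.

A *tree* on $n$ input streams has two kinds of nodes. A writing node outputs a digit and has one child. A reading node names a stream, consumes its next digit, and has three children. There are no leaves, and every path must contain infinitely many writing nodes.

At each moment, the digits read determine a box $B=I_{u_1}\times\dots\times I_{u_n}$, and the digits written form a word $w$. The tree *computes* $f$ if always $f(B)\subseteq I_w$. These trees are the realizers of Berger's coinductive predicate $\mathrm C_n(f)$. His main theorem is the following.

**Theorem (Berger [1, Section 5]).** *A function $f:I^n\to I$ is computed by a tree if and only if it is uniformly continuous.*

Berger calls the choice of which stream to read a non-trivial problem. He remarks that his theorem is "mainly of theoretical value", since its tree reads all inputs whenever some input must be read. He recommends designing special systems for particular functions.

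To make this quantitative, let $\operatorname{cost}_T(k)$ be the maximum, over all inputs, of the number of digits that $T$ reads before writing its $k$-th digit. This is finite by König's lemma. Put
$$\operatorname{Opt}_f(k)=\min\{\operatorname{cost}_T(k): T\text{ computes }f\}.$$
The minimizing tree may depend on $k$. A stream algorithm, however, is not told how many digits will be requested.

### Previous results

Berger and Spreen [2] extended the coinductive approach to digit spaces, and Spreen [3] generalized the theorem above to that setting. Related trees for stream processors appear in [4]. These results are qualitative.

The quantitative representation theorem of Kawamura, Lim, Selivanova and Ziegler [5] relates the modulus of continuity of a function to that of its realizers, up to linear distortions. It encodes tuples by interleaving, so it does not address the choice of stream. Lookahead bounds are known for particular extracted programs [6]. Hyun, Thies and Ziegler [7] give a cost model for exact real computation that is polynomially equivalent to Turing machine time.

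The best previous general guarantee that I know is $\operatorname{cost}_T(k)\le n\operatorname{Opt}_f(k)$. It is obtained by reading in complete rounds and writing as early as possible. Reading in complete rounds loses the factor $n$ already for $f(x)=x_1$.

### New results

**Theorem 1.** *Every continuous $f:I^n\to I$ is computed by a tree $T$ with*
$$\operatorname{cost}_T(k)\le 4\operatorname{Opt}_f(k)\qquad\text{for all }k.$$
*Moreover, there is an algorithm that transforms any tree for $f$ into a tree $T'$ for $f$ with $\operatorname{cost}_{T'}(k)\le4\operatorname{Opt}_f(k+2)$ for all $k$.*

**Theorem 2.** *Let $\gamma<4$ and $m\ge1$. There are $n$ and a computable $C^m$ function $f:I^n\to I$ such that, for every tree $T$ computing $f$ and every fixed integer $e\ge0$,*
$$\operatorname{cost}_T(k)>\gamma\operatorname{Opt}_f(k+e)\qquad\text{for infinitely many }k.$$

For a $C^1$ function, call $\{i:\partial_if(x)\ne0\}$ the *gradient support* at $x$. Let $r(f)$ be its maximum size over $x\in I^n$. Constants in $O(\cdot)$ may depend on $f$, $m$ and $n$, but not on the precision or the input.

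**Theorem 3.** *Let $f:I^n\to I$ be $C^m$ with $m\ge1$, and let $r=r(f)$. There is a tree $T$ computing $f$ with*
$$rk-O(1)\le\operatorname{Opt}_f(k)\le\operatorname{cost}_T(k)\le\max\{r,\ r^2/m\}\,k+O(1).$$
*In particular, if $m\ge r$, then $T$ is optimal at all precisions up to an additive constant.*

*There is also a tree for $f$ that reads from at most $r(r+1)/2$ streams on each input and has cost at most $\frac{r(r+1)}2k+O(1)$.*

**Theorem 4.** *For all $r,m\ge1$ there is a $C^m$ function $f$ with $r(f)=r$ and*
$$\operatorname{Opt}_f(k)\ge\frac{r(r+1)}{2m}\,k-O(\log k).$$

Thus the coefficient $r(r+1)/2$ for $C^1$ functions is exact. The coefficient $\max\{r,r^2/m\}$ is exact for $m\ge r$, and is always within a factor 2 of the best possible.

Section 6 gives one explicit reading rule that needs no information about derivatives and is optimal up to an additive constant for every $C^n$ function.

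The cost counts input digits, not the work needed to construct the nodes. The proofs are classical, and effectivity is stated where it is claimed.

**Ideas used.** Doubling and Lemma 7 are standard in online bidding; see [8]. The lower-bound construction combines crumbling walls [9] with the pointer idea of Göös, Pitassi and Watson [10]; compare cheat sheets [11]. Drucker [12] used unambiguous certificates to control the joint query cost of several total functions. The count $r+(r-1)+\dots+1$ in Section 5 is an analytic version of a standard decision-tree argument, also found in [12].

## 2. Preliminaries

A $C^m$ function on a box means the restriction of a $C^m$ function on a neighbourhood. Open subsets of a box are relatively open. Distances use the maximum norm. The *depth* of a stream is the number of its digits read so far.

Write $\operatorname{osc}(B)=\max_Bf-\min_Bf$. Let $\operatorname{osc}_i(B)$ be the largest value of $|f(x)-f(y)|$ for $x,y\in B$ differing only in coordinate $i$. Then $\operatorname{osc}(B)\le\sum_i\operatorname{osc}_i(B)$.

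A set is *$k$-small* if it lies in $[b2^{-k},(b+2)2^{-k}]$ for some integer $b$. Every set of diameter at most $2^{-k}$ is $k$-small.

**Lemma 5.** *If $E\subseteq I_w$ is $k$-small and $|w|\le k$, then $w$ has an extension $w'$ of length $k$ with $E\subseteq I_{w'}$.*

*Proof.* Every integer of absolute value less than $2^t$ has a signed binary expansion with $t$ digits. Hence the intervals $I_{w'}$ are exactly the intervals $[b2^{-k},(b+2)2^{-k}]$ contained in $I_w$. Take an interval of this form containing $E$. If it is not inside $I_w$, slide it inward until it first is. It still contains $E$. ∎

A *plan* is a finite tree whose internal nodes are reading nodes. It is a *$k$-plan* if $f(B)$ is $k$-small for every leaf box $B$. Such plans exist by uniform continuity.

A tree can *simulate* a plan at any moment. It runs the plan from its root, reuses digits already read, and reads the others. The number of new reads is at most the depth of the plan. Afterwards the current box lies in a leaf box of the plan.

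**Lemma 6.** *$\operatorname{Opt}_f(k)$ is the least depth of a $k$-plan. It is nondecreasing in $k$, and unbounded unless $f$ is constant.*

*Proof.* Cut a tree $T$ at its $k$-th writes and delete the writing nodes. This gives a $k$-plan of depth $\operatorname{cost}_T(k)$. Conversely, run a $k$-plan and write $k$ digits by Lemma 5. Then continue by simulating plans for $k+1,k+2,\dots$, writing one digit after each.

Monotonicity is clear. If $\operatorname{Opt}_f$ is bounded, one plan is a $k$-plan for infinitely many $k$. Then $f$ is constant on each of its leaf boxes. So $f(I^n)$ is finite and connected, and $f$ is constant. ∎

## 3. Proof of Theorem 1

A constant function needs no reads, so assume that $f$ is not constant. Put $D=\operatorname{Opt}_f$, with $D(0)=0$, and
$$k_j=\max\{k:D(k)<2^j\}\qquad(j\ge0).$$
In phase $j$, simulate an optimal $k_j$-plan and extend the output to length $k_j$ by Lemma 5. Since $k_j\to\infty$, this defines a tree computing $f$.

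The first $k_0$ digits cost nothing. If $k_{j-1}<k\le k_j$, then $D(k)\ge2^{j-1}$, and
$$\operatorname{cost}_T(k)\le\sum_{i=0}^j2^i<2^{j+1}\le4D(k).$$

For the effective statement, a tree for $f$ lets us compute the extrema of $f$ on any box to any accuracy. Given $B$ and $k$, compute a rational interval containing $f(B)$ of length at most $\operatorname{osc}(B)+2^{-k-1}$. *Accept* $B$ at precision $k$ if this length is at most $2^{-k}$. An accepted box comes with an interval that makes Lemma 5 effective. Every leaf box of a $(k+2)$-plan is accepted at precision $k$.

By exhaustive search, find a shallowest plan all of whose leaves are accepted at precision $k$. Let $d(k)$ be the maximum of these depths over precisions $1,\dots,k$. Then $d$ is computable and nondecreasing, and
$$D(k)\le d(k)\le D(k+2).$$
Write the $k$-th digit without reading as long as $d(k)=0$. If some $d(k)$ is positive, then $f$ is not constant and $d$ is unbounded. The numbers $k_j$ defined from $d$ are then computable, and the same phases give cost at most $4d(k)$. ∎

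## 4. Lower bounds

The difficulty in Theorem 2 is that an algorithm for high precision also solves every lower precision. We need an everywhere defined function for which the work done at low precision is nevertheless almost useless later.

### 4.1 The construction

A *wall* is a finite list of disjoint nonempty finite sets of *cells*, called its *rows*. A *pattern* in a wall consists of a row, a *head* cell in that row, and one cell in each later row.

Take disjoint walls $W_1,\dots,W_N$. Their cells index the $n$ input coordinates. Let $M$ be the set of tuples $c=(c_1,\dots,c_N)$, where $c_l$ is a pattern in $W_l$. Use the finite alphabet $\Sigma=\{0,1\}\sqcup M$.

Each $c\in M$ defines a partial labelling $\tau_c$ of the cells. In each wall $W_l$:

- the head of $c_l$ gets the label $c$;
- the other cells of its row get $1$;
- the chosen cells in later rows get $0$.

Let $\tau_{c,j}$ be the restriction of $\tau_c$ to $W_j\cup\dots\cup W_N$.

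Choose computable $C^\infty$ functions $\psi_\sigma:\mathbb R\to[0,1]$, for $\sigma\in\Sigma$, with disjoint compact supports in $(1/2,1)$. Choose them so that $\psi_\sigma(\xi_\sigma)=1$ at some point $\xi_\sigma$. For a positive integer $L$, called the *scale*, put
$$\Phi_{L,j,c}(x)=\prod_{p\in\operatorname{dom}\tau_{c,j}}\psi_{\tau_c(p)}(2^Lx_p).$$
Its $C^m$ norm is $O(2^{mL})$. Our examples have the form
$$f=\sum_{L\in\Lambda}\ \sum_{j=1}^N\varepsilon_{L,j}\sum_{c\in M}\Phi_{L,j,c},\qquad \varepsilon_{L,j}>0.\tag{1}$$

We need three lemmas. The first is the online bidding lower bound [8], with a proof for completeness.

**Lemma 7.** *For $0<\gamma'<4$ there is $N$ such that every integer sequence $0=b_0<b_1<\dots<b_\nu=N$ has an index $i$ with $b_1+\dots+b_i>\gamma'(b_{i-1}+1)$.*

*Proof.* Suppose not. The finite increasing sequences satisfying all the reverse inequalities then form an infinite, finitely branching tree. König's lemma gives an infinite such sequence.

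Put $\beta_i=b_1+\dots+b_i$ and fix $\gamma'<\gamma''<4$. Since $b_i\to\infty$, eventually $\beta_{i+1}\le\gamma''(\beta_i-\beta_{i-1})$. The ratios $z_i=\beta_i/\beta_{i-1}>1$ therefore eventually satisfy
$$z_{i+1}\le\gamma''(1-1/z_i)\le(\gamma''/4)z_i.$$
This forces $z_i\to0$, a contradiction. ∎

**Lemma 8.** *There is a constant $h$ with the following property. Suppose all sides of a box $B$ indexed by $W_l$ have length at most $2^{1-L-h}$. Then all functions $\Phi_{L',j,c}$ with $L'\le L$ and $j\le l$ that are not identically zero on $B$ have the same pair $(L',c)$.*

*Proof.* If $c\ne c'$, then $\tau_c$ and $\tau_{c'}$ give different labels to some common cell of $W_l$. Indeed, if $c_l$ and $c'_l$ use the same row, take the head of $c_l$. Otherwise the pattern with the earlier row puts a $0$ in the row of the other, which labels that whole row with nonzero symbols.

Hence, whenever $(L',c)\ne(L'',c')$, some cell $p\in W_l$ in both domains has $(L',\tau_c(p))\ne(L'',\tau_{c'}(p))$.

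The supports of the functions $t\mapsto\psi_\sigma(2^{L'}t)$, for distinct pairs $(L',\sigma)$ with $L'\le L$, are at distance at least a fixed positive multiple of $2^{-L}$. For large $h$, the $p$-th side of $B$ meets at most one of them. ∎

Call a wall *exhausted at scale $L$* once all its streams have depth greater than $L$.

**Lemma 9.** *Let $T$ compute a function of the form (1), and let $L\in\Lambda$. There is one input on which the following holds for all $j$ and $k$ with $2^{1-k}<\varepsilon_{L,j}$. Before its $k$-th write, $T$ exhausts at scale $L$ some wall $W_l$ with $l\ge j$.*

*Proof.* We define the input as $T$ runs. The first $L$ digits of every stream are $0$. When digit $L+1$ of stream $p$ is requested, give $p$ a label $y_p$. The label is $0$ if all other cells of its row are already labelled, and $1$ otherwise. Continue stream $p$ with a signed-digit expansion of $\xi_{y_p}$.

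For every total labelling $y$ extending the current one, the point $x(y)=(2^{-L}\xi_{y_p})_p$ lies in the current box.

Suppose that, at the $k$-th write, each $W_l$ with $l\ge j$ has an unlabelled cell $p_l$. Let $y^0$ extend the current labelling by zeros. It uses no symbol of $M$, so $f(x(y^0))=0$. Also, every row contains a zero of $y^0$.

For $l\ge j$, choose a pattern $c_l$ with head $p_l$ whose cells in later rows are zeros of $y^0$. Choose the other $c_l$ arbitrarily. Obtain $y^1$ by overwriting $y^0$ with $\tau_{c,j}$. All cells already labelled in the row of $p_l$ have label $1$, so $y^1$ also extends the current labelling.

Now $f(x(y^1))\ge\varepsilon_{L,j}>2^{1-k}$. So the image of the current box is not $k$-small, a contradiction. ∎

### 4.2 Proof of Theorem 2

Assume $\gamma\ge1$. Fix $\gamma<\gamma'<4$ and take $N$ from Lemma 7. Choose an integer $K$ with
$$4N^2(m+N)/K<\gamma'/\gamma-1.\tag{2}$$
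Let $W_l$ have $lK$ rows of length $K$. Then $|W_l|=lK^2$, and
$$|\operatorname{dom}\tau_c|\le\sum_{l=1}^N(l+1)K\le2N^2K.$$

In (1), take $\Lambda=\{t!:t\ge t_0\}$ and $\varepsilon_{L,j}=2^{-(m+j)L}$. The series converges absolutely in $C^m$, and its sum is computable. For large $t_0$, every subsum is 1-Lipschitz and takes values in $[0,1]$. Put $k_{L,j}=(m+j)L+2$.

**Upper bound on the optimum.** Fix $e$. Let $L\in\Lambda$ be large, let $L^-$ be the preceding scale, and put $\kappa=k_{L,j}+e$.

Read all streams of $W_N$ to depth $L^-+h$, and all streams of $W_j$ to depth $L+h$. Consider the terms of (1) of scale less than $L$, together with those of scale $L$ and second index at most $j$. Apply Lemma 8 once to $W_N$ and once to $W_j$. Among these terms, those not identically zero on the current box involve at most two elements of $M$. Their sum therefore depends on at most $4N^2K$ coordinates.

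Read those coordinates to depth $\kappa+2$. That sum now has oscillation at most $2^{-\kappa-1}$. The remaining terms of (1) total $O(2^{-(m+j+1)L})$, which is at most $2^{-\kappa-1}$ for large $L$.

We have described a $\kappa$-plan. Since $L^-=o(L)$,
$$\begin{aligned}
\operatorname{Opt}_f(\kappa)&\le NK^2(L^-+h)+jK^2(L+h)+4N^2K(\kappa+2)\\
&\le\bigl(jK^2+4N^2K(m+N)+o(1)\bigr)L.
\end{aligned}$$
By (2), for all large $L\in\Lambda$ and all $j$,
$$\gamma\operatorname{Opt}_f(k_{L,j}+e)\le\gamma'jK^2L.\tag{3}$$

**Lower bound for a single tree.** Run $T$ on the input of Lemma 9. The case $j=N$ shows that $W_N$ is eventually exhausted at scale $L$.

List the indices of the walls in order of exhaustion, and keep those larger than all earlier ones. This gives $b_1<\dots<b_\nu=N$. Take $i$ from Lemma 7 and put $j=b_{i-1}+1$.

The first exhausted wall of index at least $j$ is $W_{b_i}$. Since $2^{1-k_{L,j}}<\varepsilon_{L,j}$, all of $W_{b_1},\dots,W_{b_i}$ are exhausted before write number $k_{L,j}$. Hence
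$$\operatorname{cost}_T(k_{L,j})\ge(b_1+\dots+b_i)K^2L>\gamma'jK^2L.$$
There is such a $j$ for every $L\in\Lambda$. Together with (3), this proves the theorem. ∎

### 4.3 Proof of Theorem 4

Take a single wall with rows of lengths $1,2,\dots,r$, in that order. Then $n=r(r+1)/2$, and every $\tau_c$ labels exactly $r$ cells.

Take $\Lambda=\{L:L\ge L_0\}$ and $\varepsilon_{L,1}=L^{-2}2^{-mL}$. The series (1) converges in $C^m$, and has values in $[0,1]$ if $L_0$ is large.

By Lemma 8, applied to arbitrarily small boxes, at most one term has nonzero gradient at any given point. Each term is a product of bump functions in $r$ distinct variables. Thus $r(f)=r$.

By Lemma 9, $\operatorname{Opt}_f(k)\ge nL$ whenever $L\ge L_0$ and $mL+2\log_2L<k-1$. We can take $L=k/m-O(\log k)$. ∎

## 5. Proof of Theorem 3

Assume $r\ge1$, since otherwise $f$ is constant.

### 5.1 The lower bound

Choose $x$ with $r$ nonzero partial derivatives. If $\partial_if(x)\ne0$, this derivative is bounded away from zero near $x$. So there is $c>0$ such that varying only coordinate $i$ of $x$, over any interval $J\subseteq I$ containing $x_i$, changes $f$ by at least $c|J|$.

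On an input representing $x$, the depth $\ell_i$ at the $k$-th write must therefore satisfy $c2^{1-\ell_i}\le2^{1-k}$. Summing over the $r$ indices gives $\operatorname{Opt}_f(k)\ge rk-O(1)$.

### 5.2 Functions with sparse gradients

For a set $S$ of coordinates, let $B_S$ be the corresponding factor of a box $B$. The *$S$-slice* through $x\in B$ consists of the points of $B$ that agree with $x$ outside $S$.

**Lemma 10.** *Let $g$ be $C^1$ on $B$, let $O\subseteq\mathbb R$ be open, and let $R,S$ be disjoint sets of coordinates. Put*
$$V=\{x\in B:\ g(x)\in O,\ \partial_ig(x)\ne0\text{ for all }i\in R\}.$$
*If $\partial_pg=0$ on $V$ for all $p\in S$, then $g$ is constant on the $S$-slice through each point of $V$.*

*Proof.* Fix $x\in V$. Let $E$ be the set of points of its slice at which $g$ and $\nabla g$ have the same values as at $x$. It is closed, nonempty and contained in the open set $V$.

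On a small box neighbourhood of any point of $E$, the function $g$ is independent of the coordinates in $S$. So is $\nabla g$. Hence $E$ is also open in the slice, and it equals the slice by connectedness. ∎

**Lemma 11.** *Let $g$ be $C^1$ on a box $B$ of dimension at most $n$, with oscillation $\omega>0$. Suppose all its gradient supports have size at most $s$. Then there are a set $S$ with $1\le|S|\le s$ and points $v,v'\in B_S$ such that*
$$|g(v,z)-g(v',z)|\ge2^{-n-2}\omega$$
*for all values $z$ of the remaining coordinates.*

*Proof.* Let $O$ be a nonempty open subinterval of the range of $g$. Among the points with value in $O$, choose $y$ with a gradient support $R$ of maximum size. Apply Lemma 10 to $R$ and its complement. It shows that $g(x)=g(y)$ whenever $x_R=y_R$.

Divide the range into $2^{n+1}+1$ equal intervals, and apply this to the interiors of the $2^n+1$ odd-numbered ones. Two of them give the same set $R$. The two values of $g$ differ by at least $\omega/(2^{n+1}+1)$, so $R$ is nonempty. Take $S=R$. ∎

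Call $S$ *essential on $B$* if there is no nonempty open $V\subseteq B$ such that $f$ is constant on the $S$-slice through every point of $V$. Lemma 10 with $O=\mathbb R$ gives the following extension property.

**(E)** If $S$ is essential on $B$, then every gradient support of $f$ occurring in $B$ is contained in one, also occurring in $B$, that meets $S$.

Indeed, if this failed for a support $R$, then $R$ would be disjoint from $S$ and the hypothesis of Lemma 10 would hold with $V\ne\emptyset$.

### 5.3 The tree

Let $B=B_A\times B_P$, where the sides in $A$ have length at most $2\delta$. By Taylor's theorem there is a constant $C_0\ge2\max_i\|\partial_if\|_\infty$, independent of $B$, $A$ and $\delta$, with the following properties for $y,y'\in B_P$.

**(T1)** If $f(\cdot,y)-f(\cdot,y')$ vanishes on a nonempty open subset of $B_A$, its absolute value is at most $C_0\delta^m$ throughout $B_A$.

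**(T2)** If $i\in A$ and $\partial_if(\cdot,y)$ vanishes on a nonempty open subset of $B_A$, then changing only coordinate $i$ within $B_A$ changes $f(\cdot,y)$ by at most $C_0\delta^m$.

An empty product of intervals is understood as a single point. Put $C_1=2^{n+2}C_0$ and $C_2=C_0+2C_1$.

The tree maintains a set $F$ of *fast* streams and a list $S_1,\dots,S_t$ of *blocks*, oldest first. These sets are pairwise disjoint. Initially $F$ and the list are empty. Write
$$A=F\cup S_1\cup\dots\cup S_t,\qquad P=\{1,\dots,n\}\setminus A,\qquad a=r-|F|,\qquad s=a-t.$$
As before, $B$ is the current box.

In stage $\lambda=0,1,2,\dots$, put $\delta=2^{-\lambda}$. Repeatedly bring every stream in $A$ to depth at least $\lambda$, and then apply the first applicable rule below.

1. **Open a block.** If some $u\in B_A$ makes the oscillation of $f(u,\cdot)$ on $B_P$ exceed $C_1\delta^m$, apply Lemma 11 to $f(u,\cdot)$. Append the resulting set $S\subseteq P$ to the list.
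2. **Promote a stream.** If some $i\in A\setminus F$ has $\operatorname{osc}_i(B)>C_2\delta^m$, add $i$ to $F$ and record $\lambda_i=\lambda$. Delete from the list the block containing $i$ and the oldest block. These may be the same block.
3. **End the stage.** Read each $i\in F$ to depth $\lambda_i+m(\lambda-\lambda_i)$. Extend the output to length $\max\{0,m\lambda-h\}$, where $h$ is a constant fixed below.

### 5.4 Invariants

We claim that the following always hold.

- **(I1)** For $i\in F$, the derivative $\partial_if$ vanishes on no nonempty open subset of $B$.
- **(I2)** Each block $S_j$ is essential on the box $B^j$ that was current when it was opened.
- **(I3)** $|S_j|\le a-j+1$.

First, (I1) and (I2) imply:
$$\text{at each point of }B,\text{ at most }s\text{ partial derivatives indexed by }P\text{ are nonzero.}\tag{4}$$
To see this, start with the gradient support at any point of $B$. By continuity and (I1), a nearby point has a support containing both it and $F$. Since $B\subseteq B^t\subseteq\dots\subseteq B^1$, we can apply (E) successively to $S_t,\dots,S_1$. The final support contains the original one, contains $F$, and meets all $t$ blocks. It has at most $r$ elements. This proves (4), and also $s\ge0$.

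Reading preserves the invariants.

*Opening a block.* By (4), the new block $S$ has size at most $s$, which gives (I3). Lemma 11 provides $v,v'$ with
$$|f(u,v,z)-f(u,v',z)|>C_0\delta^m\qquad\text{for all }z\in B_{P\setminus S}.$$
If $S$ were not essential on $B$, then for some $z$ the function $f(\cdot,v,z)-f(\cdot,v',z)$ would vanish on a nonempty open subset of $B_A$. This contradicts (T1). Hence (I2) holds.

*Promoting $i$.* Suppose $\partial_if$ vanished on a nonempty open subset of $B$. Then (T2) would apply for some $y\in B_P$. Rule 1 does not apply, so replacing the $P$-coordinates of any point of $B$ by $y$ changes $f$ by at most $C_1\delta^m$. Thus $\operatorname{osc}_i(B)\le(C_0+2C_1)\delta^m$, a contradiction. This proves (I1). Also, $a$ decreases by one and the index of every surviving block decreases by at least one, so (I3) is preserved.

There are at most $r$ promotions on any path, and each opening decreases $s$. So every stage terminates.

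### 5.5 Accuracy

At the end of stage $\lambda$, every stream $i\notin F$ has depth at most $\lambda$. Since rules 1 and 2 no longer apply, it also satisfies
$$\operatorname{osc}_i(B)\le C_22^{-m\lambda}.\tag{5}$$

For $i\in F$, we claim that
$$|\partial_if|=O\bigl(2^{-(m-1)\lambda_i}\bigr)\quad\text{on }B.\tag{6}$$
This is trivial if $\lambda_i=0$. Otherwise consider the box at the end of stage $\lambda_i-1$, and put $\delta'=2^{-(\lambda_i-1)}$. Its $i$-th side has length at least $2\delta'$. So for any $z$ in that box, one of the two segments $z\pm[0,\delta']e_i$ stays inside it, where $e_i$ is the $i$-th unit vector.

By (5), the function $\theta\mapsto f(z\pm\theta\delta'e_i)-f(z)$ is $O(\delta'^m)$ on $[0,1]$. It differs by $O(\delta'^m)$ from its Taylor polynomial of degree $m$. All norms on polynomials of degree at most $m$ are equivalent. Hence the linear coefficient $\pm\delta'\partial_if(z)$ is $O(\delta'^m)$. This proves (6).

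After the reads in rule 3, a fast stream therefore satisfies
$$\operatorname{osc}_i(B)=O\bigl(2^{-(m-1)\lambda_i}\,2^{-\lambda_i-m(\lambda-\lambda_i)}\bigr)=O(2^{-m\lambda}).$$
With (5), this gives $\operatorname{osc}(B)\le2^{h-m\lambda}$ for a fixed integer $h\ge0$. Lemma 5 now justifies the writes. The tree computes $f$, and writes digit $k$ by the end of stage $\lceil(k+h)/m\rceil$.

### 5.6 Counting the reads

**Claim.** *From any moment on, at most $a^2$ streams ever belong to a block, where $a$ has its value at that moment.*

Put $\Delta(j)=j(j+1)/2$. By (I3), the present blocks contain at most $\Delta(a)-\Delta(s)$ streams.

Use $\Delta(s)$ as a potential. An opening introduces at most $s$ streams and lowers the potential by $s$. A promotion lowers $a$ by one and $t$ by one or two. It therefore raises $s$ by at most one, and raises the potential by at most the new value of $a$. All future promotions together raise the potential by at most $\Delta(a-1)$.

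The total is thus at most $\Delta(a)+\Delta(a-1)=a^2$, which proves the claim.

Now charge the reads made up to the end of stage $\lambda$ to *levels* $1,\dots,\lambda$. If the $\ell$-th digit of a stream is read while that stream is not fast, charge it to level $\ell$. Charge the $m$ digits read from an already fast stream during stage $\ell$ to level $\ell$ as well.

Let $a$ have its value at the start of stage $\ell$. Reads of the second kind contribute $m(r-a)$ to level $\ell$. A read of the first kind happens in stage $\ell$ or later, from a stream in a block. By the claim, there are at most $a^2$ of those. So level $\ell$ receives at most
$$m(r-a)+a^2\le r\max\{m,r\}$$
reads. Consequently
$$\operatorname{cost}_T(k)\le r\max\{m,r\}\left\lceil\frac{k+h}{m}\right\rceil=\max\{r,r^2/m\}\,k+O(1).$$

Finally, run the construction with $m=1$. Every $i\in A$ then has $\operatorname{osc}_i(B)\le2\delta\|\partial_if\|_\infty\le C_2\delta$, so no promotion ever occurs. By (I3), at most $\Delta(r)$ streams are ever read. Each has depth at most $k+h$ at the $k$-th write. This proves the last assertion of Theorem 3. ∎

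## 6. A uniform reading rule

The tree of Section 5 uses bounds on derivatives. The following rule does not.

At a node where $j$ digits have been written, rank the streams by increasing depth, breaking ties by index. Let $\rho(i)\in\{1,\dots,n\}$ be the rank of stream $i$. A *greedy* tree always takes one of the following two actions.

- If $\operatorname{osc}(B)<2^{-j-1}$, it may write the next digit, using Lemma 5.
- If $\operatorname{osc}(B)>2^{-j-2}$, it may read any stream $i$ with
$$8^{-\rho(i)}\operatorname{osc}_i(B)>\tfrac12\max_p\,8^{-\rho(p)}\operatorname{osc}_p(B).$$

Some action is always permitted. All conditions are strict inequalities, so a permitted action can be found effectively from any tree for $f$.

**Theorem 12.** *Let $f:I^n\to I$ be continuous, and let $T$ be greedy.*

*(a) $T$ computes $f$. If $f$ is independent of coordinate $i$ near $x$, then on every input representing $x$, the tree reads only finitely many digits of stream $i$.*

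*(b) If $f$ is $C^{n-r+1}$, where $r=r(f)$, then $\operatorname{cost}_T(k)=rk+O(1)=\operatorname{Opt}_f(k)+O(1)$. In particular, this holds for every $C^n$ function.*

*Proof.* Suppose stream $i$, currently of depth $\ell$, is read before the $k$-th write. Let $x$ be any point of the current box $B$. We show that there are $y,y'\in B$, differing only in coordinate $i$, with
$$\|y-x\|,\ \|y'-x\|\le2^{1-\ell},\qquad|f(y)-f(y')|>8^{-n}2^{-k-1}.\tag{7}$$

Put $\omega=\operatorname{osc}_i(B)$. The rule gives $\operatorname{osc}_p(B)\le2\cdot8^{\rho(p)-\rho(i)}\omega$ for every $p$. Summing geometric series gives
$$\operatorname{osc}(B)\le8^n\omega/3,\qquad\sum_{\rho(p)<\rho(i)}\operatorname{osc}_p(B)\le\omega/3.$$
Take a pair of points attaining $\omega$. In both, replace the coordinates of rank less than $\rho(i)$ by those of $x$. The two values still differ by at least
$$\omega/3\ge8^{-n}\operatorname{osc}(B)>8^{-n}2^{-k-1}.$$
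All other streams have depth at least $\ell$. This proves (7).

(a) By uniform continuity, (7) bounds $\ell$ in terms of $k$. So every path contains infinitely many writes, and $T$ computes $f$. If $f$ is independent of coordinate $i$ near $x$, then (7) bounds $\ell$ independently of $k$.

(b) If $r=0$, nothing is read, so assume $r\ge1$. Consider a $k$-th write and a point $x$ in its box. Renumber the streams so that their depths satisfy $\ell_1\ge\dots\ge\ell_n$.

For each $i$ with $\ell_i\ge1$, apply (7) at the last read of stream $i$. The mean value theorem gives a point $z^i\in I^n$ with
$$\|z^i-x\|\le2^{2-\ell_i},\qquad|\partial_if(z^i)|\ge8^{-n-1}2^{\ell_i-k}.\tag{8}$$
Hence every $\ell_i\le k+O(1)$. This gives the upper bound if $r=n$ or $\ell_{r+1}=0$.

Otherwise put $\lambda=\ell_{r+1}$ and $Q=\{y\in I^n:\|y-x\|\le2^{2-\lambda}\}$. This box contains $z^1,\dots,z^{r+1}$. By (8), $\partial_{r+1}f$ is nonzero on some nonempty open $U\subseteq Q$.

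By the definition of $r$, the closed zero sets of $\partial_1f,\dots,\partial_rf$ cover $U$. One of them, say that of $\partial_if$, therefore contains a nonempty open subset of $Q$. Since $\partial_if$ is $C^{n-r}$, Taylor's theorem gives $|\partial_if|=O(2^{-(n-r)\lambda})$ on $Q$. By (8),
$$\ell_i\le k-(n-r)\lambda+O(1).$$

The other $r-1$ of the first $r$ streams have depth at most $k+O(1)$. The last $n-r$ streams have depth at most $\lambda$. The total is at most $rk+O(1)$, and Section 5.1 gives the matching lower bound. ∎

## 7. Remaining questions

Theorems 1 and 2 determine the best factor that is valid in all dimensions. They do not determine the best factor for each fixed $n\ge2$.

Theorems 3 and 4 place the least smoothness order that guarantees $\operatorname{Opt}_f(k)=rk+O(1)$ in all dimensions between $(r+1)/2$ and $r$. Its exact value is not determined here.

## References

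1. U. Berger, From coinductive proofs to exact real arithmetic: theory and applications, *Log. Methods Comput. Sci.* 7(1:8), 2011.
2. U. Berger and D. Spreen, A coinductive approach to computing with compact sets, *J. Log. Anal.* 8, 2016. arXiv:1510.08498.
3. D. Spreen, Computing with continuous objects: a uniform co-inductive approach, *Math. Structures Comput. Sci.* 31, 2021. arXiv:2004.05392.
4. N. Ghani, P. Hancock and D. Pattinson, Representations of stream processors using nested fixed points, *Log. Methods Comput. Sci.* 5(3:9), 2009.
5. A. Kawamura, D. Lim, S. Selivanova and M. Ziegler, Representation theory of compact metric spaces and computational complexity of continuous data. arXiv:1809.08695.
6. F. Wiesnet and N. Köpp, Limits of real numbers in the binary signed digit representation, *Log. Methods Comput. Sci.* 18(3:24), 2022.
7. J. Hyun, H. Thies and M. Ziegler, Algorithmic cost in "Exact Real Computation". arXiv:2608.23603.
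8. M. Chrobak, C. Kenyon, J. Noga and N. E. Young, Incremental medians via online bidding, *Algorithmica* 50, 2008. arXiv:cs/0504103.
9. D. Peleg and A. Wool, Crumbling walls: a class of practical and efficient quorum systems, *Distrib. Comput.* 10, 1997.
10. M. Göös, T. Pitassi and T. Watson, Deterministic communication vs. partition number, *SIAM J. Comput.* 47, 2018.
11. S. Aaronson, S. Ben-David and R. Kothari, Separations in query complexity using cheat sheets, *Proc. STOC*, 2016.
12. A. Drucker, Multitask efficiencies in the decision tree model, *Proc. CCC*, 2009. arXiv:0808.2662.
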